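\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\large{\textbf{DISJOINT PERFECT MATCHINGS\\ VS.\\
EDGE-CONNECTIVITY OF A REGULAR GRAPH}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thomassen asked [J. Combin. Theory Ser. B 141 (2020), 343--351]
whether every $r$-edge-connected $r$-regular graph of even order
has $r-2$ pairwise disjoint perfect matchings. The answer is
positive for $r=3$ and is known to be negative for every even
$r\ge4$, but the known constructions do not apply to odd degrees.
We show that the answer is negative for every odd $r\ge7$, which
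leaves $r=5$ as the only undecided case. We also show that even
$r-3$ pairwise disjoint perfect matchings need not exist if
$r\ge20$, or if $r$ is even, $r\ge6$ and $r\ne8$. All examples
can be taken to be simple graphs.
\end{abstract}

\section{Introduction}

An $r$-edge-connected $r$-regular graph of even order always has
a perfect matching, but its edge set need not split into $r$ of
them. How far from such a splitting it can be is poorly
understood. The question is linked to several of the main
conjectures on cubic graphs, among them those of Berge and
Fulkerson and of Fan and Raspaud (see~\cite{MMSW1}).

Let $\G_r$ denote the class of $r$-edge-connected $r$-regular
graphs of even order, and let $m(r)$ be the largest integer such
that every graph in $\G_r$ has $m(r)$ pairwise disjoint perfect
matchings. Meredith \cite{Mer} found graphs in $\G_r$ with no
$r$-edge-colouring for every $r\ge3$ other than $5$, so that
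$m(r)\le r-2$ for these degrees. Thomassen
\cite[Problem~1]{Tho} asked whether $m(r)\ge r-2$, that is,
whether every graph in $\G_r$ is the union of $r-2$ perfect
matchings and a $2$-factor.

For $r=3$ this is Petersen's theorem \cite{Pet}. For $r=4$ it
fails by an example of Rizzi \cite{Riz}. Mattiolo and Steffen
\cite{MaSt} constructed counterexamples for all
$r\equiv0\pmod4$, and Ma, Mattiolo, Steffen, and Wolf
\cite{MMSW1} for all $r\equiv2\pmod4$ with $r\ge6$. The latter
authors point out that their methods are limited to even
degrees. Graphs whose edge-connectivity is smaller than their
degree are treated in \cite{MMSW2}. To the best of our
knowledge, the problem has remained open for every odd $r\ge5$,
and no degree with $m(r)<r-3$ has been known.

We answer Thomassen's question in the negative for every odd
$r\ge7$. The construction does not depend on the parity of $r$
and gives
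$$m(r)\le r-3\qquad\text{for all } r\ge4,\ r\ne5.$$
A refinement improves the bound for even degrees as well:
$$m(r)\le r-4\qquad\text{for all } r\ge20
\text{ and for } r\in\{6,10,12,14,16,17,18\}.$$
We do not settle the case $r=5$.

The method is an adaptation of the \emph{heavy superposition} of
M\'a\v{c}ajov\'a and \v{S}koviera \cite{MS}. To obtain cubic
graphs that cannot be covered with four perfect matchings, they
build pieces in which every such covering puts a large weight on
the dangling edges. They then attach the pieces to an
independent set of vertices, where the total weight is known,
and compare the two counts. We apply this idea to packings of
perfect matchings in graphs of arbitrary degree. The counting
step is given in Section~\ref{sec:heavy}, and the new pieces are
built in Sections~\ref{sec:two} and~\ref{sec:three}. Their
starting point is the Petersen graph with added perfect
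matchings, which also underlies the constructions in
\cite{MMSW1,MMSW2,MaSt,Mer,Riz}. No result of these papers is
used without proof.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and have no loops, but they may have parallel
edges. Throughout the paper $r\ge4$ is an integer and
$$h=\lfloor r/2\rfloor.$$

A \emph{multipole} is a graph which may also have \emph{dangling
edges}, that is, edges with only one end at a vertex. We require
every vertex of a multipole to be incident with exactly $r$
edges. A \emph{$d$-pole} is a multipole with $d$ dangling edges,
and its \emph{order} is its number of vertices. For a set $S$ of
vertices let $e(S)$ be the number of edges with both ends in
$S$, and let $\partial(S)$ be the number of edges, dangling or
not, with exactly one end in $S$. Then
\begin{equation}\label{eq:boundary}
\partial(S)=r|S|-2e(S).
\end{equation}

We call a multipole \emph{solid} if $\partial(S)\ge r$ for every
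nonempty set $S$ of its vertices. For a vertex $v$ of a graph
$G\in\G_r$, let $G-v$ be the multipole obtained by deleting $v$
and keeping the edges at $v$ as dangling edges. It is a solid
$r$-pole of odd order.

Let $v$ be a vertex of a multipole $X$ and let $Y$ be an
$r$-pole. To \emph{substitute} $Y$ for $v$, choose a bijection
between the edges of $X$ at $v$ and the dangling edges of $Y$,
delete $v$, and identify corresponding edges. Thus each edge
that ended at $v$ now ends at a vertex of $Y$, and the number of
dangling edges of $X$ does not change. When we prescribe only
part of the bijection, the rest is arbitrary.

\begin{lemma}\label{lem:solid}
The following statements hold.
\begin{itemize}
\item[{\rm(i)}] Let $S$ be a nonempty set of vertices of a
multipole, no two of which are joined by more than $h$ edges. If
the underlying simple graph induced on $S$ is a forest, then
$\partial(S)\ge r$.
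\item[{\rm(ii)}] Substituting a solid $r$-pole for a vertex of a
solid multipole gives a solid multipole.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we have $e(S)\le(|S|-1)r/2$, and the claim follows from
\eqref{eq:boundary}.

For (ii), substitute $Y$ for a vertex $v$ of $X$, and let $S$ be
a nonempty set of vertices of the result. If $S$ is disjoint
from $V(Y)$, then $\partial(S)$ is the same as in $X$. Otherwise
put $S_1=S\cap V(Y)$ and $S_2=V(Y)\setminus S$. Let $a_i$ be the
number of dangling edges of $Y$ at $S_i$, and let $t$ be the
number of edges between $S_1$ and $S_2$. As $Y$ is solid,
$a_1+t\ge r=a_1+a_2$, so $t\ge a_2$. Adding $S_2$ to $S$ removes
at least $t$ edges from the boundary and adds at most $a_2$.
Hence $\partial(S)\ge\partial(S\cup V(Y))$. The last number
equals the value of $\partial$ on the set
$(S\setminus V(Y))\cup\{v\}$ in $X$, and so it is at least $r$.
\end{proof}

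One family of multipoles will be used several times. Let
$\delta\in\{0,1\}$ and let $a_1,a_2,a_3$ be positive integers
such that
\begin{equation}\label{eq:triangle}
a_1+a_2+a_3=r+2\delta\qquad\text{and}\qquad
a_i\le h+\delta\ \text{ for each } i.
\end{equation}
The \emph{triangle} $\Delta(a_1,a_2,a_3)$ has vertices
$u_1,u_2,u_3$. There are $a_i$ dangling edges at $u_i$, and the
two vertices other than $u_i$ are joined by $a_i-\delta$ edges.
Every vertex has degree $r$. The triangle is a solid
$(r+2\delta)$-pole, because Lemma~\ref{lem:solid}(i) applies to
all nonempty proper subsets of its vertex set. The set of edges
between $u_i$ and $u_j$ is the \emph{side} $u_iu_j$. A side
keeps its name after substitutions have been made for its ends.

\section{Packings and heavy superposition}\label{sec:heavy}

A \emph{perfect matching} of a multipole is a set of edges,
possibly including dangling ones, which contains exactly one
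edge at each vertex. For $1\le k<r$, a \emph{packing of defect
$k$} is a collection of $r-k$ pairwise disjoint perfect
matchings. An edge that belongs to none of them is \emph{bare}.
Every vertex is incident with exactly $k$ bare edges. A packing
of a multipole restricts to a packing, of the same defect, of
any $r$-pole that has been substituted into it.

\begin{proposition}\label{prop:count}
Consider a packing of defect $k$ of a multipole $X$ of order
$n$, and let $\beta$ be the number of bare dangling edges.
\begin{itemize}
\item[{\rm(i)}] We have $\beta\equiv kn\pmod2$.
\item[{\rm(ii)}] If $X$ is an $r$-pole and $n$ is odd, then
$\beta\le k$. If equality holds, then each matching of the
packing contains exactly one dangling edge.
\end{itemize}
\end{proposition}

\begin{proof}
Statement (i) follows by counting the incidences between
vertices and bare edges. If $n$ is odd, each of the $r-k$
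matchings contains at least one dangling edge, which gives (ii).
\end{proof}

At a vertex, the bare edges form a fraction $k/r$ of all edges.
We are interested in multipoles whose dangling edges always
carry more than their share of the matchings. A $d$-pole is
\emph{$k$-heavy} if every packing of defect $k$ leaves fewer
than $kd/r$ of its dangling edges bare.

\medskip\noindent\textbf{Construction.} Let $X$ be a $d$-pole
with dangling edges $e_1,\dots,e_d$. We define an $r$-regular
graph $\tilde X$ in two steps.
\begin{itemize}
\item Take $r$ disjoint copies of $X$ and $d$ new vertices
$w_1,\dots,w_d$, called \emph{hubs}.
\item For each $i$, attach the free end of the edge $e_i$ of
every copy to $w_i$.
\end{itemize}

The count in the next proof follows that of
\cite[Section~4]{MS}. Many copies of one graph are also combined
in \cite{MMSW1}, in the study of packings that contain or avoid
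prescribed edges.

\begin{theorem}\label{thm:superposition}
Let $X$ be a solid $k$-heavy $d$-pole with $d<2r$. Then
$\tilde X$ belongs to $\G_r$ and does not have $r-k$ pairwise
disjoint perfect matchings. Moreover, there are infinitely many
simple graphs with these two properties.
\end{theorem}

\begin{proof}
The order of $\tilde X$ is $r|V(X)|+d$, which is even by
\eqref{eq:boundary}. Every component of $X$ has at least $r$
dangling edges, so $X$ is connected.

Consider a partition of $V(\tilde X)$ into two nonempty parts.
Any two hubs are joined by $r$ edge-disjoint paths, one through
each copy of $X$. Thus, if both parts contain a hub, there are
at least $r$ edges between the parts. Otherwise one part $S$
contains no hub. It meets some copy of $X$ in a nonempty set
$S'$, and all the $\partial(S')\ge r$ edges leaving $S'$ also
leave $S$. Therefore $\tilde X\in\G_r$.

Suppose that $\tilde X$ has a packing of defect $k$. The hubs
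are pairwise nonadjacent, so exactly $kd$ bare edges are
incident with them. Each of these is a dangling edge of exactly
one of the $r$ copies of $X$. Some copy therefore has at least
$kd/r$ bare dangling edges, although $X$ is $k$-heavy. This is a
contradiction.

For the last statement we use the operation of Meredith
\cite{Mer}. The $r$-pole $K_{r,r}-v$ is solid. It has $r$
vertices with one dangling edge each, and $r-1$ further vertices
adjacent only to these. Hence each of its perfect matchings
contains exactly one dangling edge. Substitute it for every
vertex of $X$. The resulting $d$-pole $X'$ is solid by
Lemma~\ref{lem:solid}(ii) and has no parallel edges. Every
packing of $X'$ induces a packing of $X$ with the same defect
and the same bare dangling edges, so $X'$ is $k$-heavy. Applying
the construction to $X'$ gives a simple graph, and repeating the
substitution gives infinitely many.
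\end{proof}

\section{A new family of graphs without $r-2$ disjoint perfect
matchings}\label{sec:two}

By Theorem~\ref{thm:superposition}, a counterexample to
Thomassen's question can be obtained from a solid $2$-heavy
$(r+2)$-pole. We build one from three copies of an $r$-pole
derived from the Petersen graph.

Recall that the Petersen graph has exactly six perfect matchings
$M_1,\dots,M_6$. Each edge lies in exactly two of them, and any
two of them, $M_i$ and $M_j$, have exactly one edge $e_{ij}$ in
common. The argument about these matchings in the next proof is
known; versions of it appear in \cite{MMSW1,MMSW2,MaSt,Riz}.

\begin{proposition}\label{prop:P}
Let $r\ge4$ and $r\ne5$. There is a solid $r$-pole $P$ of order
$9$ with a set $B$ of $h$ dangling edges such that, for
$1\le k<r$, every packing of $P$ of defect $k$ has at most $k-1$
bare edges in $B$.
\end{proposition}

\begin{proof}
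Put $p_1=\lceil(h-1)/2\rceil$ and $p_2=\lfloor(h-1)/2\rfloor$.
Choose integers $p_3,\dots,p_6$ between $0$ and $p_2$ with sum
$r-h-2$. This is possible: for $r=4$ the sum is $0$, while for
$r\ge6$ we have $p_2\ge1$ and
$$0\le r-h-2\le h-1\le 2p_2+1\le4p_2.$$
Note that $p_1+\dots+p_6=r-3$.

Fix a vertex $v$ of the Petersen graph and number the perfect
matchings so that the edges at $v$ are $e_{12}$, $e_{34}$, and
$e_{56}$. Let $G$ be the $r$-regular graph obtained by adding
$p_i$ new copies of $M_i$ for each $i$. In $G$ the edge $e_{ij}$
has multiplicity
$$1+p_i+p_j\le1+p_1+p_2=h.$$

We check that $G$ is $r$-edge-connected. It suffices to consider
nonempty sets $S$ of at most five vertices. If $|S|\le4$, then
Lemma~\ref{lem:solid}(i) applies, since the Petersen graph has
girth $5$. If $|S|=5$, then at least three edges of the Petersen
graph leave $S$, and so does at least one edge of each of the
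$r-3$ added matchings. In both cases $\partial(S)\ge r$. Hence
$P=G-v$ is solid. Let $B$ consist of the $h$ copies of $e_{12}$.

Suppose that a packing of $P$ of defect $k$ has at least $k$
bare edges in $B$. By Proposition~\ref{prop:count}(ii), no other
dangling edge is bare and each matching of the packing contains
exactly one dangling edge. Each of them is therefore a perfect
matching of $G$, and so is a copy of one of $M_1,\dots,M_6$. Let
$n_i$ be the number of those that are copies of $M_i$. As no
copy of $e_{34}$ or $e_{56}$ is bare,
$$n_3+n_4=1+p_3+p_4\qquad\text{and}\qquad n_5+n_6=1+p_5+p_6.$$
Consequently $n_i\ge p_i+1$ for some $i\in\{3,4\}$ and
$n_j\ge p_j+1$ for some $j\in\{5,6\}$. The packing thus uses at
least $p_i+p_j+2$ distinct copies of $e_{ij}$, but there are
only $p_i+p_j+1$.
\end{proof}

We can now answer Thomassen's question for all degrees $r\ge4$
other than~$5$.

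\begin{theorem}\label{thm:two}
For every $r\ge4$ with $r\ne5$ there are infinitely many simple
$r$-edge-connected $r$-regular graphs of even order that do not
have $r-2$ pairwise disjoint perfect matchings.
\end{theorem}

\begin{proof}
For these values of $r$ we have $3h\ge r+2$, so there are
integers $a_1,a_2,a_3$ between $1$ and $h$ with sum $r+2$. In
the triangle $\Delta(a_1,a_2,a_3)$ substitute a copy of $P$ for
each vertex $u_i$, in such a way that the $a_i$ dangling edges
at $u_i$ belong to the set $B$ of that copy. By
Lemma~\ref{lem:solid}(ii), the result is a solid $(r+2)$-pole
$X$.

Consider a packing of $X$ of defect $2$. By
Proposition~\ref{prop:P}, each copy of $P$ contributes at most
one bare dangling edge of $X$, so there are at most three. By
Proposition~\ref{prop:count}(i) their number is even, and hence
it is at most two. Since
$$2<\frac{2(r+2)}{r},$$
the multipole $X$ is $2$-heavy. The result follows from
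Theorem~\ref{thm:superposition}.
\end{proof}

\begin{remark}{\rm
The graph $\tilde X$ from this proof has $28r+2$ vertices. For
$r=7$ one may take $(p_1,\dots,p_6)=(1,1,1,1,0,0)$ and the
triangle $\Delta(3,3,3)$. This gives a $7$-edge-connected
$7$-regular graph on $198$ vertices, with parallel edges, that
does not have five pairwise disjoint perfect matchings.}
\end{remark}

\section{Graphs without $r-3$ disjoint perfect matchings}
\label{sec:three}

For packings of defect $3$, Proposition~\ref{prop:P} allows two
bare edges in $B$, which is too many for the parity argument of
the previous section. We therefore use $P$ to build an $r$-pole
in which about a third of the dangling edges contain at most one
bare edge between them. This takes two steps. The multipoles
involved come from the wheel with five spokes and from $K_4$;
these two graphs, with multiple edges, also serve as gadgets for
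degree $5$ in \cite{MMSW1}.

Let $r\ge6$ and $\eps=r-2h\in\{0,1\}$, and put
$$s=\left\lfloor\frac{r-2\eps}{3}\right\rfloor,\qquad
b=\left\lceil\frac{r-s}{2}\right\rceil,\qquad
c=\left\lfloor\frac{r-s}{2}\right\rfloor.$$
Then $s+b+c=r$ and
\begin{equation}\label{eq:sizes}
1\le s\le c\le b\le h,\qquad s+\eps\le h,\qquad b\le2(h-s).
\end{equation}
The first chain follows from $1\le s\le r/3$. The second
inequality follows from $s+\eps\le(r+\eps)/3\le(r-\eps)/2$. For
the third, $3s\le r-2\eps=4h-r$ gives $r-s\le4(h-s)$.

\begin{proposition}\label{prop:T}
There is a solid $r$-pole $T$ of order $21$ with disjoint sets
$A$ and $Z$ of dangling edges, where $|A|=s$ and $|Z|=2(h-s)$,
that has the following property. If a packing of $T$ of defect
$3$ has at least two bare edges in $A$, then no edge of $Z$ is
bare and some dangling edge outside $A\cup Z$ is bare.
\end{proposition}

\begin{proof}
Take a pentagon $v_0v_1v_2v_3v_4$ with the following numbers of
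parallel and dangling edges, indices being taken modulo $5$.
$$
\begin{array}{l|ccccc}
i&0&1&2&3&4\\ \hline
\text{edges of the side } v_iv_{i+1}&b&h&s+\eps&h&c\\
\text{dangling edges at } v_i&s&r-h-b&h-s&h-s&r-h-c
\end{array}
$$
By \eqref{eq:sizes}, all entries are nonnegative and every side
has at most $h$ edges. Each vertex has degree $r$, and there are
$r$ dangling edges in total. Lemma~\ref{lem:solid}(i) applies to
every nonempty proper subset of the vertices, so this $r$-pole
is solid.

Let $A$ be the set of dangling edges at $v_0$, and let $Z$ be
the set of those at $v_2$ and $v_3$. Substitute a copy of $P$
for $v_2$ so that its set $B$ is the side $v_1v_2$, and a copy
of $P$ for $v_3$ so that its set $B$ is the side $v_3v_4$. The
result is a solid $r$-pole $T$ of order $21$.

Suppose that a packing of defect $3$ has at least two bare edges
in $A$. Only three edges at $v_0$ are bare, so there is an index
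$i\in\{1,4\}$ such that the side $v_0v_i$ has no bare edge. The
other side at $v_i$ is the set $B$ of a copy of $P$, and has at
most two bare edges by Proposition~\ref{prop:P}. As three edges
at $v_i$ are bare, one of the dangling edges at $v_i$ is bare,
and this edge lies outside $A\cup Z$. We have now found three
bare dangling edges outside $Z$. By
Proposition~\ref{prop:count}(ii) there are no others.
\end{proof}

\begin{proposition}\label{prop:U}
There is a solid $r$-pole $U$ of order $43$ with a set $C$ of
$s$ dangling edges such that every packing of $U$ of defect $3$
has at most one bare edge in $C$.
\end{proposition}

\begin{proof}
Start with the triangle $\Delta(s,b,c)$. Its sides $u_2u_3$,
$u_1u_3$, and $u_1u_2$ have $s$, $b$, and $c$ edges,
respectively. Let $C$ be the set of the $s$ dangling edges at
$u_1$. Take two copies $T_1$ and $T_2$ of $T$, with
distinguished sets $A_i$ and $Z_i$, and make two substitutions.
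\begin{itemize}
\item Substitute $T_1$ for $u_1$ so that $A_1=C$ and the side
$u_1u_3$ is contained in $Z_1$.
\item Substitute $T_2$ for $u_2$ so that $A_2$ is the side
$u_2u_3$ and the side $u_1u_2$ is contained in $Z_2$.
\end{itemize}
Both are possible because $c\le b\le2(h-s)$. The result is a
solid $r$-pole $U$ of order $43$.

Suppose that a packing of $U$ of defect $3$ has at least two
bare edges in $C$. Every dangling edge of $T_1$ outside
$A_1\cup Z_1$ belongs to the side $u_1u_2$. By
Proposition~\ref{prop:T} applied to $T_1$, the side $u_1u_2$
contains a bare edge and the side $u_1u_3$ does not.

By Proposition~\ref{prop:count}(ii), at most three dangling
edges of $U$ are bare, so at most one dangling edge at $u_3$ is
bare. Since three edges at $u_3$ are bare, at least two of them
lie in the side $u_2u_3$, which is $A_2$. Now
Proposition~\ref{prop:T} applied to $T_2$ shows that the side
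$u_1u_2$ contains no bare edge, a contradiction.
\end{proof}

Four copies of $U$ are enough for a heavy multipole.

\begin{theorem}\label{thm:three}
Let $r\ge20$ or $r\in\{6,10,12,14,16,17,18\}$. Then there are
infinitely many simple $r$-edge-connected $r$-regular graphs of
even order that do not have $r-3$ pairwise disjoint perfect
matchings.
\end{theorem}

\begin{proof}
We first check that $4s\ge r+2$. For even $r\ge14$ this follows
from $s\ge(r-2)/3$, and for odd $r\ge23$ from $s\ge(r-4)/3$. For
the remaining values $r=6,10,12,17,21$ we have $s=2,3,4,5,6$,
respectively, and the inequality holds as well. It follows that
$$2s\ge\lceil r/2\rceil+1\ge h+1.$$

Choose integers $a_2$ and $a_3$ between $1$ and $s$ with sum
$\lceil r/2\rceil+1$. The triple $(h+1,a_2,a_3)$ satisfies
\eqref{eq:triangle} with $\delta=1$. In the triangle
$\Delta(h+1,a_2,a_3)$ substitute the $r$-pole $\Delta(s,b,c)$
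for the first vertex. Do this so that the $h+1$ dangling edges
at that vertex are divided between the first two vertices of
$\Delta(s,b,c)$, with at most $s$ at each. This is possible
because $h+1\le2s$ and $b\ge s$. We obtain a solid $(r+2)$-pole
of order $5$ in which one vertex has no dangling edge and each
of the other four has at most $s$.

For each of these four vertices substitute a copy of $U$, so
that the dangling edges at the vertex belong to the set $C$ of
that copy. The result is a solid $(r+2)$-pole $X$ of order
$4\cdot43+1=173$.

Consider a packing of $X$ of defect $3$. By
Proposition~\ref{prop:U}, at most four dangling edges of $X$ are
bare. By Proposition~\ref{prop:count}(i) their number is odd, so
it is at most three. Since $3<3(r+2)/r$, the multipole $X$ is
$3$-heavy, and Theorem~\ref{thm:superposition} completes the
proof.
\end{proof}

In the smallest case of Theorem~\ref{thm:three}, disjoint
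perfect matchings cannot cover even half of the edges.

\begin{corollary}
There are infinitely many simple $6$-edge-connected $6$-regular
graphs of even order that do not have three pairwise disjoint
perfect matchings.
\end{corollary}

\begin{remark}{\rm
A negative answer for $r=5$ would in particular give a graph in
$\G_5$ with no $5$-edge-colouring, and we know of no such graph
(compare \cite{MMSW1}). The method does reduce this case to an
apparently easier task. It suffices to find a graph $G\in\G_5$
with two edges $e$ and $f$ at a vertex $v$ such that no three
pairwise disjoint perfect matchings avoid both $e$ and $f$.

Indeed, by Proposition~\ref{prop:count}(ii), no packing of $G-v$
of defect $2$ then leaves both $e$ and $f$ bare. Take the
$6$-pole with vertices $z,q_1,q_2,q_3$, double edges $zq_1$ and
$zq_2$, single edges $zq_3$, $q_1q_3$, and $q_2q_3$, and two
dangling edges at each $q_i$. Any two of its vertices span at
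most two edges and any three span at most four, so it is solid
by \eqref{eq:boundary}. Substitute $G-v$ for each $q_i$ so that
$e$ and $f$ are the two dangling edges. As in the proof of
Theorem~\ref{thm:two}, a packing of defect $2$ leaves at most
$2<12/5$ dangling edges bare, and
Theorem~\ref{thm:superposition} applies.}
\end{remark}

Theorem~\ref{thm:three} shows that Thomassen's question cannot
be repaired by replacing $r-2$ with $r-3$. We have not been able
to construct a solid $4$-heavy multipole for any $r$, which
leads to the following question.

\begin{problem}
Is there a constant $K$ such that $m(r)\ge r-K$ for every $r$?
\end{problem}

By Theorem~\ref{thm:three}, such a constant would have to be at
least $4$.

\end{document}
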